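\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Product-quotient surfaces: $\gamma$ and minimality without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Pignatelli showed that a product-quotient surface of general type with $p_g=0$ is
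minimal if and only if the invariant $\gamma$ of its singularities vanishes. Their argument
rests on two computer classifications. We give a proof which uses neither of them and can be
checked by hand. It is based on two divisors attached to the natural fibrations of the surface,
whose degrees on the canonical class leave very little room for a $(-1)$-curve.
\end{abstract}
\maketitle

\section{Introduction}

Fix faithful actions of a finite group $G$ on two smooth complex projective curves $C_1$, $C_2$
of genera $g_1,g_2\geq 2$, and let $G$ act diagonally on their product.

\begin{defin}
The surface $X=(C_1\times C_2)/G$ is a \emph{quotient model}, and its minimal resolution $S$ is
the associated \emph{product-quotient surface}.
\end{defin}

In \cite{BP16} Bauer and Pignatelli attached a number $\gamma$ to the singularities of $X$
(cf.\ Definition \ref{defgamma}) and obtained the following result.

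\begin{theo}[{\cite[Section 6]{BP16}}]\label{main}
A product-quotient surface of general type with $p_g=0$ is minimal if and only if $\gamma=0$.
\end{theo}

Their proof inspects two lists produced with MAGMA. The first, from \cite{BP12}, contains the
$73$ families with $K_S^2>0$. Of these, $72$ are minimal and have $\gamma=0$. The remaining one,
the \emph{fake Godeaux surface}, has $\gamma=1$, and its $(-1)$-curves are constructed
explicitly. The second list requires a finiteness theorem for fixed $\gamma$ and a new algorithm.
It contains ten cases with $\gamma=0$ and $K_S^2\leq 0$, which are then shown not to be of general
type. In both searches the cases skipped by the program need a separate treatment.

We know of no other proof. The closest later work is Fallucca's criterion \cite{Fal}, which
locates the $(-1)$-curves of a surface whose signatures and singularities are given. The proposed
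extension of Theorem \ref{main} to $p_g>0$ was disproved in \cite{FGP}.

The aim of this article is to prove Theorem \ref{main} without classifying the surfaces.

The starting point is that each of the two fibrations of $S$ determines an integral divisor $L$
with
$$K_SL=4+2\gamma-y,$$
where $y$ is the sum of the types $\frac qn$ of the singular points. If $S$ is not minimal, then
the canonical class of the minimal model and a $(-1)$-curve each contribute at least $1$ to
$K_SL$, and the other exceptional cycles contribute at least $0$. For $\gamma=0$ this forces
$y\leq2$. Conversely, a minimal surface with $\gamma>0$ turns out to have $y=1$. When $y=1$ all
singular points lie on one fibre, and the Hurwitz formula nearly determines the signatures.
Some case distinctions remain, and all of them are carried out below.

Apart from standard surface theory, we use the description of the fibres due to Serrano and
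Polizzi, Reid's bound for the algebraic fundamental group of a numerical Godeaux surface, and some
classical facts on finite groups. These are stated in Section \ref{notation}. The few elementary
formulas that we need from \cite{BP12,BP16} are proved again. Sections \ref{invariant} and
\ref{fibres} contain the tools, and Sections \ref{zero} and \ref{positive} prove the two
implications.

\section{Notation}\label{notation}

From now on $S$ is a product-quotient surface of general type with $p_g=0$. Then $S$ is regular,
so $C_1/G\cong C_2/G\cong\PP^1$.

We denote by $F\cong C_2$ a general fibre of $f\colon S\to C_1/G$, and by $(m_1,\dots,m_r)$ the
\emph{signature}, that is, the unordered list of branching orders of $C_1\to C_1/G$. Thus $G$ is
a quotient of
$$\TT(m_1,\dots,m_r)=\langle c_1,\dots,c_r\mid c_1^{m_1},\dots,c_r^{m_r},\ c_1\cdots c_r\rangle,$$
and the image of $c_j$ generates the stabilizer $H_j$, of order $m_j$, of a point of $C_1$. We set
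$$\Theta:=r-2-\sum\frac1{m_j},\qquad M:=g(F)-1=g_2-1.$$
A prime always denotes the corresponding object for $f'\colon S\to C_2/G$. We have $FF'=|G|$, and
the Hurwitz formula gives $2M'=|G|\Theta$, whence
\begin{equation}\label{xi}
\xi:=\frac{4MM'}{|G|}=2M\Theta=|G|\Theta\Theta'>0.
\end{equation}

A singular point $x\in X$ comes from a point of $C_1\times C_2$ with cyclic stabilizer of order
$n=n_x$. A generator acts on the two tangent directions by $(\zeta^{q},\zeta)$, where
$\zeta=e^{2\pi i/n}$ and $0<q=q_x<n$. We say that $x$ has \emph{order} $n$ and \emph{type}
$\frac qn$. Exchanging the factors replaces $q$ by its inverse $q'$ modulo $n$. The \emph{basket}
is the list of the types.

The point $x$ is resolved by a \emph{string} of smooth rational curves with self-intersections
$-b_1,\dots,-b_k\leq-2$, where $\frac nq=[b_1,\dots,b_k]:=b_1-1/(b_2-\cdots)$. The reversed string
gives $\frac n{q'}$, and the intersection matrix has determinant $\pm n$. We write $A=\sum A_i$
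for the sum of all curves in all strings.

\begin{defin}[cf.\ \cite{BP16}]\label{defgamma}
Let $s$ be the number of singular points and $l$ the number of components of $A$. We put
$$\gamma_x:=\frac16\Big(\frac{q+q'}n+\sum_{i=1}^k(b_i-3)\Big),\qquad
\gamma:=\sum_x\gamma_x,\qquad \varepsilon:=\sum_x\frac1{n_x},\qquad \mu:=s-\varepsilon.$$
\end{defin}

\begin{rem}\label{values}
The types $\frac qn$ and $\frac{n-q}n$ have opposite values of $\gamma_x$. Indeed, their strings
arise from the pair $[2],[2]$ by repeatedly raising the first entry of one string by $1$ and
putting a $2$ in front of the other (cf.\ \cite{Rie}). This keeps the total of the $b_i-3$ equal
to $-2$. All values for $n\leq10$ can therefore be read off the following table.
$$\begin{array}{c|cccccccccccccccc}
\frac qn&\frac12&\frac13&\frac14&\frac15&\frac25&\frac16&\frac17&\frac27&\frac37&\frac18&\frac38
&\frac19&\frac29&\frac49&\frac1{10}&\frac3{10}\\ \hline
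6\gamma_x&0&\frac23&\frac32&\frac{12}5&0&\frac{10}3&\frac{30}7&\frac67&-\frac67&\frac{21}4&\frac34
&\frac{56}9&\frac{16}9&-\frac{16}9&\frac{36}5&0
\end{array}$$
\end{rem}

We recall the structure of the singular fibres.

\begin{prop}[{\cite[Theorem 2.1]{Ser}, \cite[Proposition 2.8]{Pol}; cf.\ \cite[Section 4]{Fal}}]
\label{serrano}
The fibre of $f$ over the $j$-th branch point is $m_j(Y_j+\sum\lambda_iA_i)$, where
$Y_j\cong C_2/H_j$ is the \emph{central component}. The strings in this fibre correspond to the
branch points of $C_2\to Y_j$, whose branching orders are the $n_x$.

Each of these strings meets $Y_j$ once, transversally, in its first curve, and meets a central
component of $f'$ in the same way in its last curve. Along the string the $\lambda_i$ lie in
$\frac1n\ZZ$ and decrease from $\frac qn$ to $\frac1n$. The sum of the types of these strings is
the integer $-Y_j^2$.
\end{prop}

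We say that the corresponding singular points \emph{lie on} $Y_j$.

\begin{rem}\label{basic}
1) The order of a singular point on $Y_j$ divides the least common multiple of the orders of the
other ones. So $Y_j$ never carries exactly one singular point, and if it carries exactly two,
their types are $\frac qn$ and $\frac{n-q}n$.

2) If $Y_j$ carries no singular point, we call $m_j$ a \emph{free entry} of the signature. Then
$H_j$ acts freely on $C_2$, so $m_j$ divides $M$.
\end{rem}

Finally we state the other results that will be quoted.

\begin{theo}[\cite{Reid}; cf.\ \cite{BCP}]\label{reid}
The algebraic fundamental group of a minimal surface of general type with $p_g=0$ and $K^2=1$ has
order at most $5$.
\end{theo}

For the following facts on finite groups see \cite{Atlas} for (G1), \cite{Cox} for (G2), and
\cite{Isa} for (G3) and (G4). The largest normal $p$-subgroup is denoted by $O_p$.
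\begin{itemize}
\item[(G1)] The non-abelian simple groups whose order is at most $6048$ and divisible by $7$ are
$\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(13)$, $\mathfrak A_7$ and $\PSU_3(3)$, of orders $168$, $504$,
$1092$, $2520$ and $6048$. In $\PSL_2(7)\cong\GL_3(2)$ no element of order $7$ is conjugate to its
inverse. The group $\PSL_2(8)$ has cyclic Sylow $3$-subgroups and no element of order $4$. All
involutions of $\PSU_3(3)$ are conjugate.
\item[(G2)] $\langle a,b\mid a^2,b^3,(ab)^7,[a,b]^4\rangle\cong\PSL_2(7)$.
\item[(G3)] (Burnside, Fitting) Let $p$ be an odd prime. A group of order $2^ip^j$ is solvable. If
it has $O_p=1$, then $O_2$ contains its own centralizer.
\item[(G4)] (Burnside, Frobenius) Let $U$ be a Sylow subgroup of $G$. If $U$ is abelian, elements
of $U$ which are conjugate in $G$ are conjugate in $N_G(U)$. For arbitrary $U$, if elements of $U$
which are conjugate in $G$ are always conjugate in $U$, then $U$ has a normal complement.
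\end{itemize}

\section{The invariant $\gamma$ and the divisors $L$, $L'$}\label{invariant}

\begin{defin}
We set
\begin{equation}\label{L}
L:=(r-2)F-\sum_jY_j\equiv\Theta F+\sum_i\lambda_iA_i,\qquad
y:=-\sum_jY_j^2=\sum_x\frac{q_x}{n_x}.
\end{equation}
\end{defin}

Note that $LA_i=-1$ if $A_i$ is the first curve of a string, and $LA_i=0$ otherwise. Part 1) of
the next proposition is a form of Serrano's canonical bundle formula \cite{Ser}, and part 3) is
contained in \cite{BP16}.

\begin{prop}\label{formulas}\
\begin{itemize}
\item[1)] $K_S+A\equiv L+L'$.
\item[2)] $K_SL=4+2\gamma-y$ and $K_SA=6\gamma+l-y-y'$.
\item[3)] $\gamma$ is a non-negative integer, and
$$\xi=4+2\gamma-\mu,\qquad K_S^2=8-2\gamma-l,\qquad b_2(S)=2+2\gamma+l.$$
\end{itemize}
\end{prop}

\begin{proof}
The map $C_1\times C_2\to X$ is unramified in codimension one, so $K_X$ pulls back to
$\Theta F+\Theta'F'$ on $S$. Hence $K_S+A-L-L'$ is numerically a combination of the $A_i$. By
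adjunction it is orthogonal to every $A_i$, which proves 1).

The formula for $K_SA=\sum(b_i-2)$ restates the definition of $\gamma$. Along a string of length
$k$ we have $b_i\lambda_i=\lambda_{i-1}+\lambda_{i+1}$, with $\lambda_0=1$ and $\lambda_{k+1}=0$.
So $\sum(b_i-2)\lambda_i=1-\frac1n-\frac qn$, and \eqref{L} gives $K_SL=\xi+\mu-y$.

Since $\xi=e(C_1\times C_2)/|G|$, the Euler number of $X$ is $e(X)=\xi+\mu$. Multiplying 1) by
$K_S$ we get $K_S^2=2e(X)-6\gamma-l$. Noether's formula $K_S^2+e(X)+l=12$ now yields
$e(X)=4+2\gamma$, and all the equalities follow.

In particular $2\gamma=b_2(X)-2$ is the dimension of $(H^1(C_1,\RR)\otimes H^1(C_2,\RR))^G$. This
dimension is even, because $H^1(C_1,\RR)$ has a $G$-invariant complex structure.
\end{proof}

Suppose that $S$ contains a $(-1)$-curve $E$. Let $S\to\overline S$ be the morphism to the minimal
model, written as a composition of $\nu$ blow-ups of which the last produces $E$. Then
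\begin{equation}\label{zariski}
K_S=P+E_1+\dots+E_\nu,\qquad E_\nu=E,
\end{equation}
where $P$ is the pull-back of $K_{\overline S}$ and $E_j$ is the total transform of the $j$-th
exceptional curve. Let $R_j$ be its strict transform. We have $E_jR_j=-1$, and $E_j$ has
non-negative intersection with every other irreducible curve.

\begin{prop}\label{key}
We have $PL\geq1$ and $E_jL\geq0$ for all $j$. Moreover $RL\geq1$ for every irreducible curve
$R\not\subset A$ with $R^2<0$. Consequently
$$E_jA\geq1,\qquad EA\geq3,\qquad 1\leq y,y'\leq2+2\gamma.$$
\end{prop}

\begin{proof}
All intersection numbers with $L$ are integers, and $0<\lambda_i<1$ in \eqref{L}. As $P$ is nef
and big, $PL\geq\Theta\,PF>0$. In $E_jL$ only the term coming from $R_j$ can be negative, and it is
larger than $-1$. Finally, $RL\leq0$ would make $R$ a fibre component disjoint from $A$, hence the
support of a whole fibre, against $R^2<0$.

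The same holds for $L'$. Now use $E_jA=1+E_j(L+L')$, which shows in particular that $X$ is
singular, and $4+2\gamma-y=K_SL\geq PL+EL\geq2$.
\end{proof}

The inequality $EA\geq3$ was already obtained in \cite{BP12}.

\section{Signatures and normalizers}\label{fibres}

If $y=1$, or if $s\in\{2,3\}$, then all singular points lie on one central component. The next
lemma applies in this situation, and we keep its notation whenever it does.

\begin{lemma}\label{onefibre}
Assume that $s>0$ and that all singular points lie on $Y=Y_r$. Set
$$h:=g(Y),\qquad N:=\lcm(n_x),\qquad m:=m_r=tN,\qquad \theta:=\Theta+\frac1m.$$
Then $t$ is an integer and
\begin{equation}\label{hurwitz}
2M=m(2h-2+\mu),\qquad M\theta=h+1+\gamma.
\end{equation}
The values $\theta\leq\frac12$, with the corresponding free entries, are the following.
$$\begin{array}{c|c|c|c|c|c}
(m_1,\dots,m_{r-1})&(2,k),\ k\geq3&(3,3)&(3,4)&(3,5)&(3,6),\ (4,4),\ (2,2,2)\\ \hline
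\theta&\frac12-\frac1k&\frac13&\frac5{12}&\frac7{15}&\frac12
\end{array}$$
In particular $\theta\geq\frac16$, and $t\theta<\frac13$ implies $t=1$ and
$\theta\in\{\frac16,\frac14,\frac3{10}\}$. If $h\geq1$, then $N\mu\leq24+12\gamma$.
\end{lemma}

\begin{proof}
Every $n_x$ divides $m$. The first equality is the Hurwitz formula for $C_2\to Y$, and the second
follows from it and from $2M\Theta=4+2\gamma-\mu$. The table comes from
$0<\theta=-1+\sum_{j<r}(1-\frac1{m_j})$. For $h\geq1$ we have
$$\frac N6\leq m\theta=1+\frac{\xi}{2h-2+\mu}\leq1+\frac\xi\mu=\frac{4+2\gamma}\mu.\qedhere$$
\end{proof}

We get information on $G$ from the usual description of the singular points by double cosets
(cf.\ \cite{BP12}).

\begin{lemma}\label{normalizer}
Let $Y$, $Y'$ be central components of $f$, $f'$ with multiplicities $m$, $m'$. Let $\Sigma$ be the
set of singular points lying on both.
\begin{itemize}
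\item[1)] The number $\frac{|G|}{mm'}-\sum_{x\in\Sigma}\frac1{n_x}$ is a non-negative integer.
\item[2)] Let $H$ be a subgroup of order $d>1$ fixing a point over $x_0\in\Sigma$, and let
$\Sigma_d:=\{x\in\Sigma: d\mid n_x\}$. Then $|N_G(H)|=mm'\sum_{x\in\Sigma_d}\frac1{n_x}$. The image
of $N_G(H)$ in $\Aut(H)=(\ZZ/d)^*$ is $\{q_{x_0}q_x':x\in\Sigma_d\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $p_1\in C_1$ and $p_2\in C_2$ over the two branch points, with stabilizers $J$ and $J'$.
The points of $X$ common to the two fibres are the images of the points $(p_1,gp_2)$, and they
correspond to the double cosets $JgJ'$. Such a double coset has $mm'/n$ elements, where $n$ is
the order of the stabilizer $J\cap gJ'g^{-1}$. This proves 1).

For 2) take $(p_1,p_2)$ to be the given point over $x_0$. As $J$ and $J'$ are cyclic, $d$ divides
$n$ if and only if $g$ normalizes $H$. This gives $|N_G(H)|$. Suppose that $g^{-1}ug=u^k$ for a
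generator $u$ of $H$. Then $u$ acts on the tangent line at $gp_2$ as $u^k$ does at $p_2$. Hence
$q_x'\equiv kq_{x_0}'$ modulo $d$, where $x$ is the image of $(p_1,gp_2)$.
\end{proof}

\begin{rem}\label{237}
Suppose that one signature is $(2,3,7)$ and that $|G|\leq6048$. Then $G$ is perfect, and its three
generators keep their orders in every non-trivial quotient. So $G$ maps onto one of the five
groups in (G1). If two points of types $\frac q7$ and $\frac{7-q}7$ lie on the same $Y$ and on the
same $Y'$, this group is not $\PSL_2(7)$. Indeed, the generator of order $7$ is then conjugate to
its inverse by Lemma \ref{normalizer}.
\end{rem}

\section{Why does $\gamma=0$ force minimality?}\label{zero}

\begin{theo}\label{thmzero}
If $\gamma=0$, then $S$ is minimal.
\end{theo}

Throughout this section we assume that $\gamma=0$ and that $S$ contains a $(-1)$-curve $E$. The
four lemmas below lead to a contradiction.

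By Proposition \ref{formulas}, the classes $F$, $F'$ and $A_i$ form a basis of $H^2(S,\QQ)$. If
$PA=0$, then $P$ is a combination of $F$ and $F'$ with positive coefficients, which contradicts
$PE=0$. Hence, by \eqref{zariski} and Proposition \ref{key},
\begin{equation}\label{PA}
PA\geq1,\qquad l-y-y'=K_SA\geq4.
\end{equation}

The discriminant argument in the next lemma is familiar from the study of rational homology
projective planes, cf.\ \cite{HK}.

\begin{lemma}\label{square}
The product $\prod n_x$ is a square, and $s\neq3$.
\end{lemma}

\begin{proof}
The above basis spans a sublattice of finite index in a unimodular lattice, and its determinant
is $\pm|G|^2\prod n_x$. This proves the first claim.

Let $s=3$. By Remark \ref{basic} the three numbers $a,b,c$ of the form $N/n_x$ are pairwise
coprime, so $N=\delta abc$ for an integer $\delta$. Since $\prod n_x=N^2\delta$, this integer is a
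square.

If $h\geq1$ or $h'\geq1$, then $3\delta abc-a-b-c=N\mu\leq24$ by Lemma \ref{onefibre}. Hence the
orders are
\begin{equation}\label{triples}
(2,3,6),\quad(2,5,10),\quad(4,4,4),\quad(4,8,8)\quad\text{or}\quad(9,9,9).
\end{equation}
If $h=h'=0$, then \eqref{xi} and \eqref{hurwitz} give
$\frac{|G|}{mm'}-\varepsilon=\frac{1-3\varepsilon}{1+\varepsilon}$. By Lemma \ref{normalizer} we
get $\varepsilon=\frac13$, so $m=3M=3/\theta\leq18$. Thus $\delta abc=3(a+b+c)\leq18$. The only
solution with $\delta$ a square is $a=b=c=1$, $\delta=9$, which is again in \eqref{triples}.

By Remark \ref{values}, the only types with these orders and $\gamma=0$ are, modulo $\ZZ$,
$\pm(\frac14,\frac58,\frac58)$ and $(\frac12,\pm\frac25,\pm\frac3{10})$. In neither case is $y$ an
integer.
\end{proof}

\begin{lemma}\label{y2}
We have $y=y'=2$.
\end{lemma}

\begin{proof}
Otherwise, by Proposition \ref{key}, we may assume $y=1$. Then $s-1\leq\mu=4-\xi<4$, so $s=4$ or
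$s=2$.

Let $s=4$, so that $\mu\geq3$. If $h=0$, then $Y$ is a $(-1)$-curve and
$$0<PF'\leq(K_S-Y)F'=|G|\Big(\Theta-\frac1m\Big),$$
whereas $m\Theta=\frac{4-\mu}{\mu-2}\leq1$. So $h\geq1$ and $N\leq8$. The four types add up to $1$,
hence one of them is $\frac1N$, with $N\geq4$ and $6\gamma_x\geq\frac32$. By Remark \ref{values} at
most one of the others has $\gamma_x<0$, namely $\frac37$ or $\frac58$, and then $6\gamma_x>-1$.
This gives $\gamma>0$.

Let $s=2$. The types are $\frac qN$ and $\frac{N-q}N$. By \eqref{PA} we have $l\geq6$, which forces
$N\geq6$. Formula \eqref{hurwitz} reads
$$M=t(Nh-1),\qquad t\theta=\frac{h+1}{Nh-1},$$
so $h,h'\geq1$. For a stabilizer $H$ of order $N$, Lemma \ref{normalizer} gives $|N_G(H)|=2Ntt'$.
Since $\xi=2+\frac2N$, we obtain
$$[G:N_G(H)]=\frac{(Nh-1)(Nh'-1)}{N+1}.$$
If $h=h'=1$, then $N+1$ divides $4$, which is absurd. So we may assume $h\geq2$. Then
$t\theta\leq\frac3{11}$, whence $t=1$ and $\theta\in\{\frac14,\frac16\}$. This means $h(N-4)=5$ or
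$h(N-6)=7$. Therefore $N=h=7$, and the first signature is $(2,3,7)$.

The second signature is $(2,3,7)$ if $h'\geq2$, and it is $(3,3,7)$, $(2,6,7)$ or $(2,3,14)$ if
$h'=1$. Thus $|G|=84M'\in\{504,1008,4032\}$. By Remark \ref{237}, $G$ maps onto $\PSL_2(8)$, and
the kernel is a $2$-group. So the Sylow $3$-subgroups of $G$ are cyclic, and all subgroups of order
$3$ are conjugate. Both signatures contain a multiple of $3$, hence such a subgroup has fixed
points on both curves. This contradicts $N=7$.
\end{proof}

\begin{lemma}\label{five}
There are exactly four singular points. Their orders are $n,n,k,k$, where
$$(n,k)\in\{(5,3),\ (7,2),\ (5,4),\ (7,3),\ (13,2)\}.$$
If $(n,k)=(5,3)$, then $E$ has intersection number $2$ with a string $[5]$, intersection number $1$
with a string $[3]$, and meets no other string.
\end{lemma}

\begin{proof}
\emph{Step 1: the contracted curves.} Since $K_SL=2$, Proposition \ref{key} gives $PL=EL=1$ and
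$E_jL=0$ for $j<\nu$. The same holds for $L'$. From $K_S+A\equiv L+L'$ and \eqref{PA} we get
$$P^2=PA=1,\qquad EA=3,\qquad l=8-K_S^2=7+\nu.$$
The divisors $L+E$ and $L'+E$ are orthogonal to all $E_j$. So for $j<\nu$ we have
$R_jL=R_jL'=-R_jE\leq0$, and $R_j\subset A$ by Proposition \ref{key}. If $R_j$ meets $E$, it is
both the first and the last curve of its string, hence a whole string.

Every connected component of the contracted locus contains a $(-1)$-curve, so this locus is
connected. Therefore it consists of $E$ alone ($\nu=1$), or of $E$ and a string $[2]$ meeting it
($\nu=2$), or of $E$ and two strings $[2]$, $[3]$ meeting it ($\nu=3$).

\emph{Step 2: the curves met by $E$.} For a component $A_i$ which is not contracted, let $B_i$ be
its image in $\overline S$ and let $e_i:=EA_i$. Then $\sum e_i=4-\nu$ and
$$K_SA_i=PA_i+\alpha e_i,\qquad B_iB_j=A_iA_j+\beta e_ie_j,$$
where $(\alpha,\beta)=(1,1),(2,2),(4,6)$ for $\nu=1,2,3$.

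Let $A_0$ be the unique component with $PA_0=1$. The other $B_i$ are orthogonal to
$K_{\overline S}$, so they are $(-2)$-curves with negative definite intersection matrix. In
particular they satisfy $\beta e_i^2=\alpha e_i$. It follows that $e_i\leq1$ for $i\neq0$, and that
$e_i=1$ for at most $3-\nu$ of these indices. Hence $e_0\geq1$.

By the index theorem, a divisor $D$ on $\overline S$ with $K_{\overline S}D=1$ has $D^2\leq1$, with
equality only if $D\equiv K_{\overline S}$. Applied to $B_0^2=-3+\beta e_0^2-\alpha e_0$, this
gives $e_0\leq2$. Five configurations remain. In each of them, the components of $A$ which do not
meet $E$ are $(-2)$-curves.
$$\begin{array}{c|c|c|c|c}
&\nu&EA_0&A_0^2&\text{squares of the other components met by }E\\ \hline
\text{a)}&1&2&-5&-3\\
\text{b)}&2&2&-7&-2\\
\text{c)}&3&1&-7&-3,\ -2\\
\text{d)}&2&1&-5&-4,\ -2\\
\text{e)}&1&1&-4&-3,\ -3
\end{array}$$
Let $D$ be the sum of the $B_i$ with $e_i>0$, so that $K_{\overline S}D=1$.

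\emph{Step 3: cases} a) \emph{and} b). Here $D^2\geq1$, so $D^2=1$ and $D\equiv K_{\overline S}$.
Hence the two curves met by $E$ are disjoint from each other and from the rest of $A$.

The other singular points have types of the form $1-\frac1{n_x}$. These add up to $\frac{22}{15}$
in case a) and to $\frac{19}{14}$ in case b), so there are exactly two of them. By $l=7+\nu$ their
orders have sum $8$, respectively $9$, and hence product $15$, respectively $14$. We get
$(n,k)=(5,3)$ in case a) and $(n,k)=(7,2)$ in case b).

\emph{Step 4: the strings in cases} c), d), e). We claim that the three curves met by $E$ lie in
different strings. Otherwise we are in case d) or e), where $D^2\geq-1$ and $DB_i\geq0$ for all
$i\neq0$. Choose two of these curves in one string, with the third not between them. Let $T$ be
the image of the (possibly empty) chain joining them. If they are $A_i,A_j$ with $i,j\neq0$, then
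$(B_i+B_j+T)^2\geq0$. If they are $A_0,A_i$, then $(D+T)^2\geq1$ and $(D+T)B_i>0$. Both are
impossible by Step 2.

So each of the three strings consists of a $(-b)$-curve met by $E$ and of two \emph{tails} of
$(-2)$-curves, of lengths $i,j\geq0$. Its order is
\begin{equation}\label{order}
(b-2)(i+1)(j+1)+i+j+2.
\end{equation}
Read from either end, its type is at least $\frac1b$. The type exceeds $\frac i{i+1}$ if that end
has a tail of length $i>0$.

By Lemma \ref{square} there is a further singular point. The three strings contribute at least
$\frac{11}{12}$ to $y$ and to $y'$. Two or more further points would therefore be exactly two
nodes, and both contributions would equal $1$. But without tails the contributions are smaller than
$1$, and a tail makes one of them larger than $1$.

Hence there is exactly one further point, of type $1-\frac1p$ for an integer $p\geq2$. As
$l=7+\nu$, the tails have total length $5+\nu-p$.

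\emph{Step 5: conclusion.} In case c) the string of $A_0$ has type $\frac16+\frac1p$ from both
ends. This exceeds $\frac17$, so there is a tail, and then $p=2$. The type is $\frac23$, which is
absurd.

In case d) the types of the strings of the $(-5)$-curve and the $(-4)$-curve add up to
$\frac12+\frac1p$ at both ends. So there is a tail, and at most one at each end. Then
$\frac12+\frac1p>\frac12+\frac15$, whence the total length $7-p$ is at least $3$. Some tail has
length at least $2$, so $\frac12+\frac1p>\frac23+\frac15$ and $p=2$. The two strings now have the
same order, so each has one tail. Their lengths satisfy $4i+5=3j+4$ and $i+j=5$, which gives
$(n,k)=(13,2)$.

In case e) let $n_0,n_1,n_2$ be the orders of the three strings, with $n_0$ belonging to $A_0$. The
total length is $6-p\leq4$, and \eqref{order} takes the following values.
$$\begin{array}{c|c|c|c|c|c}
i+j&0&1&2&3&4\\ \hline
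n_0&4&7&10,\ 12&13,\ 17&16,\ 22,\ 24\\
n_1,\ n_2&3&5&7,\ 8&9,\ 11&11,\ 14,\ 15
\end{array}$$
Each of $n_0,n_1,n_2,p$ divides the least common multiple of the other three. If $n_0\geq13$, the
other three divide $30$, which is impossible. For $n_0\leq12$ we look for a second multiple of $4$,
$7$ or $5$. Up to exchanging $n_1$ and $n_2$, the quadruple $(n_0,n_1,n_2,p)$ is then among
$$(4,5,5,4),\ (4,8,8,2),\ (7,7,3,3),\ (7,7,5,2),\ (10,5,3,3),\ (10,5,5,2),\ (12,3,3,4).$$
Only the first and the third have square product. They give $(n,k)=(5,4)$ and $(7,3)$.
\end{proof}

\begin{lemma}
None of the five pairs $(n,k)$ of Lemma \ref{five} occurs.
\end{lemma}

\begin{proof}
We have $\xi=\frac2n+\frac2k$. By Remark \ref{basic}, points of the same order lie on the same
central component, for both fibrations.

If all four points lie on one central component, \eqref{hurwitz} gives
$\frac1\theta=t\big(nk-\frac{n+k}{h+1}\big)$. This number is either $5$ or larger than $6$, against
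Lemma \ref{onefibre}.

So the two pairs lie on different central components, of multiplicities $an$ and $bk$. If the first
has genus $g$, the Hurwitz formula gives $M=a(gn-1)\geq a(n-1)$. By \eqref{xi},
$$a\Theta\leq\frac{n+k}{nk(n-1)}<\frac16.$$
Hence the signature has three entries $(an,bk,c)$. The solutions of this inequality with
$\Theta>0$ are listed below. We discard those in which the free entry $c$ does not divide
$M=\xi/2\Theta$.
$$\begin{array}{c|c|c|c}
(n,k)&\text{bound for }a\Theta&\text{discarded}&\text{remaining}\\ \hline
(5,3)&2/15&(5,3,3),\ M=4&(5,6,2),\ (10,3,2)\\
(7,2)&3/28&(7,2,4),\ M=6&(7,2,3),\ (7,4,2)\\
(5,4)&9/80&(5,4,2),\ M=9&\\
(7,3)&5/63&&(7,3,2)\\
(13,2)&5/104&&
\end{array}$$
The table applies to both signatures, and $|G|=\xi/\Theta\Theta'$.

For $(7,3)$ we get $|G|=1680$, which is excluded by Remark \ref{237}.

For $(7,2)$ we get $|G|=2268$, $504$ or $112$, according as none, one or both of the signatures are
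$(7,4,2)$. Remark \ref{237} excludes $2268$. It also excludes $504$, since $\PSL_2(8)$ has no
element of order $4$. Let $|G|=112$. By Lemma \ref{normalizer} the normalizer $W$ of a Sylow
$7$-subgroup is dihedral of order $14$. So $O_7(G)=1$ and $O_2(G)\cap W=1$. By (G3), $W$ acts
faithfully on $O_2(G)$, which has order at most $8$ and therefore is $(\ZZ/2)^3$. Then
$W\subset\GL_3(2)$, contradicting (G1).

For $(5,3)$ assume first that one signature, say that of $f$, is $(10,3,2)$. By Lemma \ref{five},
$1=EL=\frac1{15}EF+\frac25+\frac13$, so $EF=4$. The fibres with entries $10$ and $2$ are divisible
by $2$. If we place them over $0$ and $\infty$, then $f|_E$ is the square of a function of degree
$2$ on $E\cong\PP^1$. So its ramification indices over the third branch point are at most $2$. But
the central component $Y$ over that point has multiplicity $3$, and $4=EF=3EY+1$ shows that $E$
meets it. This is a contradiction.

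Hence both signatures are $(5,6,2)$ and $|G|=60$. By Lemma \ref{normalizer} the Sylow
$5$-subgroups are not normal. It is classical that $\mathfrak A_5$ is the only such group of order
$60$, and $\mathfrak A_5$ has no element of order $6$.
\end{proof}

Theorem \ref{thmzero} is proved.

\section{Can a minimal surface have $\gamma>0$?}\label{positive}

\begin{theo}\label{thmpositive}
If $S$ is minimal, then $\gamma=0$.
\end{theo}

Throughout this section we assume that $S$ is minimal and that $\gamma\geq1$. We first determine
the possible baskets and then exclude them.

\begin{lemma}\label{baskets}
We have $\gamma=y=y'=1$ and $h,h'\geq1$. The basket is one of the following.
$$\begin{array}{c|c|c|c}
\text{basket}&N&M/t&|G|/MM'\\ \hline
\{\frac16,\frac16,\frac23\}&6&6h+1&12/11\\
\{\frac12,\frac18,\frac38\}&8&8h+1&16/15\\
\B_4:=\{4\times\frac14\}&4&4h+2&4/3\\
\B_7:=\{\frac17,\frac27,\frac47\}&7&7h+2&7/6\\
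\B_8:=\{\frac14,\frac18,\frac58\}&8&8h+2&8/7
\end{array}$$
\end{lemma}

\begin{proof}
The last two columns follow from \eqref{xi} and \eqref{hurwitz}. By Remarks \ref{values} and
\ref{basic} we have $s\geq3$, and $K_S^2\geq1$ means $2\gamma+l\leq7$. If $y=1$, then $Y^2=-1$, so
$h\geq1$ by minimality. If $\gamma=y=y'=1$, then Proposition \ref{formulas} gives
\begin{equation}\label{sumb}
\sum b_i=3l+4.
\end{equation}

Assume first that all strings have length $1$, so that $y=y'=\varepsilon\leq2$. If at most three
unit fractions add up to $1$, their denominators are $(2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and
they contribute less than $1$ to $\gamma$. If $y=2$, there are two nodes, and removing them leaves
such a collection. Hence $y=1$ and $s\geq4$, so $\gamma=1$. By the Cauchy--Schwarz inequality
$3s+4=\sum n_x\geq s^2$. Thus $s=4$ and equality holds, which gives $\B_4$.

Otherwise $l\geq4$ and $\gamma=1$. The lengths of the strings are $(2,1,1)$, $(3,1,1)$, $(2,2,1)$ or
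$(2,1,1,1)$. If only one string has length greater than $1$, it is symmetric, because
$y-y'\in\ZZ$.

Consider the strings $[c,c],[a_1],[a_2],[a_3]$. If $y=2$, the basket is
$\{\frac23,\frac12,\frac12,\frac13\}$, which has $\gamma=0$. If $y=1$, then $2c+\sum a_i=19$, and
Cauchy--Schwarz gives the contradiction
$$1>\frac1c+\sum\frac1{a_i}\geq\frac{(3+\sqrt2)^2}{19}>1.$$
In the other three cases $s=3$, and the types add up to less than $2$ from either end. So $y=y'=1$
and $\mu>2$, and Lemma \ref{onefibre} gives $N\leq17$.

Suppose that the basket is $\{\frac1a,\frac1b,\frac qn\}$, with a symmetric string of length $2$ or
$3$ and $n\leq17$. Then \eqref{sumb} determines $a+b$, and $y=1$ determines $ab$.
$$\begin{array}{c|cccccccc}
\text{string}&[2,2]&[3,3]&[4,4]&[2,2,2]&[2,3,2]&[2,4,2]&[2,5,2]&[3,2,3]\\ \hline
a+b&12&10&8&13&12&11&10&11\\
ab&36&16&\frac{120}{11}&52&32&\frac{132}5&\frac{160}7&\frac{132}7
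\end{array}$$
The integral solutions are $(6,6)$, $(2,8)$ and $(4,8)$. They give the first two baskets and $\B_8$.

Finally consider the strings $[a],[b,c],[d,e]$. Here $a=19-b-c-d-e$ divides $\lcm(bc-1,de-1)$, and
$y=y'$ means $\frac{c-b}{bc-1}=\frac{d-e}{de-1}$.

If $b=c$, then $d=e$. For $b\leq d$, the bound $N\leq17$ leaves $(b,d)=(2,2),(2,4),(3,3),(4,4)$, with
$a=11,7,7,3$. None of these has $y=1$.

Otherwise we may assume $b<c$. The numbers $\frac{c-b}{bc-1}$ with $2\leq b<c$ and $bc\leq18$ are
pairwise distinct: they increase with $c$, they are at least $\frac15$ for $b=2$, and they are
smaller than $\frac15$ for $b=3$. So $[d,e]=[c,b]$, and $a=19-2b-2c\geq2$ divides $bc-1$. The only
solution is $(b,c)=(2,4)$, which gives $\B_7$.
\end{proof}

In the rest of the section we use $M\theta=h+2$ together with the values of $\theta$ listed in
Lemma \ref{onefibre}.

\begin{lemma}
The first two baskets of Lemma \ref{baskets} do not occur.
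\end{lemma}

\begin{proof}
In both cases $t\theta<\frac12$, so $t\leq2$, and likewise $t'\leq2$.

For the first basket $11$ divides $MM'$, so we may assume that it divides $6h+1$. Then $h\geq9$ and
$\frac16<t\theta=\frac{h+2}{6h+1}\leq\frac15$, which is impossible.

For the second basket $5$ divides $MM'$, so we may assume that it divides $8h+1$. Then $h\geq3$ and
$t\theta=\frac{h+2}{8h+1}\leq\frac15$. Hence $t\theta=\frac16$, that is, $2h=11$.
\end{proof}

\begin{lemma}
The basket $\B_7$ does not occur.
\end{lemma}

\begin{proof}
Here $K_S^2=1$. From $t\theta=\frac{h+2}{7h+2}\leq\frac13$ we get $h\in\{1,2,10\}$. As free entries
divide $M$, the signature is
$$(3,3,7),\quad(2,3,14),\quad(2,4,7)\quad\text{or}\quad(2,3,7),$$
with $M=9,18,16,72$ respectively.

The singular fibres of $f$ are divisible by $m_1$, $m_2$ and $t$. Since $f$ has connected fibres,
$\pi_1(S)$ maps onto $\TT(m_1,m_2,t)$. For $(2,3,14)$ this group is $\mathfrak S_3$, contradicting
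Theorem \ref{reid}. If the two signatures are $(3,3,7)$ and $(2,4,7)$, then $\pi_1(S)$ maps onto
$\ZZ/3$ and onto $\ZZ/2$, hence onto $\ZZ/6$, which is again a contradiction. (This is the case of
the fake Godeaux surface, whose fundamental group was found to be $\ZZ/6$ in \cite{BP12}.)

Since $|G|=\frac76MM'$ is an integer, one signature must be $(2,3,7)$. Then $|G|=756$, $1344$ or
$6048$, according as the other is $(3,3,7)$, $(2,4,7)$ or $(2,3,7)$. Let $K$ be the kernel of a
map onto one of the groups in (G1), as in Remark \ref{237}. For $|G|=756$ there is no such map. By
Lemma \ref{normalizer}, a Sylow $7$-subgroup $H$ has a non-abelian normalizer of order $21$. So $H$
acts freely on $K\setminus\{1\}$ by conjugation.

Let $|G|=6048$, so that $|K|\in\{1,12,36\}$. The group $H$ normalizes some Sylow $2$-subgroup of
$K$, whose order is then congruent to $1$ modulo $7$. Hence $K=1$ and $G=\PSU_3(3)$. All involutions
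are conjugate and both signatures contain $2$. So some involution has fixed points on both curves,
contradicting $N=7$.

Let $|G|=1344$. Then $G/K=\PSL_2(7)$, and $K\cong(\ZZ/2)^3$ because $H$ is transitive on
$K\setminus\{1\}$. The generator $v$ of order $4$ given by the signature $(2,4,7)$ has order $4$ in
$G/K$, since $G/K$ is not dihedral. It acts on $K$ by a unipotent operator $V$, and
$1+V+V^2+V^3=(1+V)^3=0$. So every element of $vK$ has order $4$. As the elements of order $4$ of
$\PSL_2(7)$ are conjugate, all their lifts to $G$ have order $4$.

Now let $a,b$ be generators of $G$ of orders $2,3$ with $ab$ of order $7$. In $\mathrm{SL}_2(7)$ the
images of $a$, $b$, $ab$ are represented by matrices of traces $0$, $\pm1$, $\pm2$. The commutator
has trace $0+1+4-2=3$, so $[a,b]$ has order $4$ in $G/K$. Therefore $[a,b]^4=1$ in $G$, and (G2)
gives $|G|\leq168$, a contradiction.
\end{proof}

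\begin{lemma}
The baskets $\B_4$ and $\B_8$ do not occur.
\end{lemma}

\begin{proof}
Let $u\in G$ be an element of order $4$ with a fixed point on $C_1\times C_2$, and let $z=u^2$. All
$n_x$ are multiples of $4$ and all $q_x$ are congruent to $1$ modulo $4$. So Lemma \ref{normalizer}
gives
$$W:=C_G(z)=C_G(u),\qquad|W|=mm'\varepsilon.$$
Let $\kappa=[G:W]$ be the number of conjugates of $z$.

For $\B_8$ we have $t\theta=\frac{h+2}{8h+2}$. So each signature is $(2,5,8)$, with $h=1$, or
$(2,3,8)$, with $h=5$. Thus $|W|=32$, and the integer $\kappa=MM'/28$ is $15$ or $63$.

For $\B_4$ we have
$$\frac14<t\theta=\frac{h+2}{4h+2}\leq\frac12,\qquad|W|=16tt',\qquad
\kappa=\frac{(2h+1)(2h'+1)}3.$$
It follows that $h\leq4$ or $h=7$. The signatures with $t>1$ are $(2,4,8)$ and $(2,3,12)$, with
$h=1$, and $(2,3,8)$, with $h=4$. The only signature all of whose free entries are odd is $(3,3,4)$,
with $h=4$.

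For both baskets $\kappa$ is odd.

\emph{Step 1: $z$ commutes with one of its other conjugates.} Suppose not. Then $\langle u\rangle$
permutes the other conjugates freely. So $\kappa\equiv1$ modulo $4$, and the basket is $\B_4$.

If one signature, say the first, is $(2,3,12)$, then $\kappa=2h'+1\in\{5,9\}$. On the conjugates of
$z$, the generator of order $12$ has one fixed point, and its other orbits have length $4$. So
$\TT(2,3,4)=\mathfrak S_4$ acts transitively on $5$ or $9$ points, which is impossible.

Hence $t,t'\leq2$, and $W$ is a Sylow $2$-subgroup containing exactly one conjugate of $z$. Let $w$
and $gwg^{-1}$ lie in $W$. Then $z$ and $g^{-1}zg$ lie in $C_G(w)$. By Sylow's theorem in $C_G(w)$,
we have $g^{-1}zg=czc^{-1}$ for some $c\in C_G(w)$. Thus $gc$ lies in $W$ and conjugates $w$ to
$gwg^{-1}$. By (G4), $W$ has a normal complement.

Therefore the $2$-group $W/\langle u\rangle$, of order at least $4$, is a quotient of
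$\TT(m_1,\dots,m_{r-1},t)$. This rules out the signature $(2,3,8)$ and, for $t=1$, the free entries
$(2,k)$ and $(3,k)$. In all other cases $t\theta=\frac12$, that is, $h=1$. Likewise $h'=1$, so
$\kappa=3$, a contradiction.

\emph{Step 2: the basket is $\B_4$, and each signature is $(3,3,4)$, $(2,3,8)$ or $(2,4,8)$.} By Step
1 there is a conjugate $v$ of $u$ such that $v^2\neq z$ commutes with $z$. Using $C_G(z)=C_G(u)$ and
$C_G(v^2)=C_G(v)$ we see that $u$ and $v$ commute. So $Q:=\langle u,v\rangle\cong(\ZZ/4)^2$. Let
$U\supset Q$ be a Sylow $2$-subgroup of $W$, and hence of $G$. If $|U|=64$, then $t=t'=2$ and we are
done. So let $|U|\leq32$.

Suppose that $U$ is abelian. Then $U=Q$ or $U\cong\ZZ/8\times\ZZ/4$, because $|U|=32$ implies that
$m$ or $m'$ is $8$. So $U$ has exactly three involutions. By (G4) the group $N_G(U)/U$, of odd order,
moves $z$, and hence permutes them transitively. Thus $G$ has one class of involutions.

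Suppose that $U$ is not abelian. Then any $w\in U\setminus Q$ fails to commute with $v$, and hence
with $v^2$. So the three involutions of $Q$ are conjugate in $G$, and $w$ exchanges the two elements
of the basis $v,wvw^{-1}$ of $Q$. If $w$ is an involution, it follows that the involutions in $Qw$
are the four $Q$-conjugates of $w$. Thus $G$ has at most two classes of involutions.

On the other hand, $z$ has fixed points on both curves. An even free entry of the first signature
gives an involution with fixed points only on $C_1$, and one of the second signature gives an
involution with fixed points only on $C_2$. If $|U|=16$, both signatures are therefore $(3,3,4)$. If
$|U|=32$, one signature has last entry $8$ and a free entry $2$, so the other has only odd free
entries. This excludes $\B_8$ and proves the claim.

\emph{Step 3: conclusion.} Now $W$ is a $2$-group and $\kappa\in\{3,9,27\}$. If $\kappa=3$, the
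signatures are $(2,4,8)$. But three elements of $\mathfrak S_3$ of order at most $2$ with product $1$
do not generate a transitive subgroup. So $\kappa\geq9$, and one signature is $(3,3,4)$ or $(2,3,8)$.

The kernels of $\TT(3,3,4)\to\TT(3,3)=\ZZ/3$ and of $\TT(2,3,8)\to\TT(2,3,2)=\mathfrak S_3$ are both
triangle groups $\TT(4,4,4)$. Hence the normal closure $K$ of $u$ in $G$ is generated by three
conjugates $u_1,u_2,u_3$ of $u$ with $u_1u_2u_3=1$.

Assume that $O_3(G)\neq1$. As $W$ is a $2$-group, every conjugate of $z$ acts on $O_3(G)$ without
non-trivial fixed points, and therefore by inversion. So $u_1^2=u_2^2=(u_1u_2)^2\neq1$ in
$\Aut(O_3(G))$, and the image of $K$ there is a quaternion group of order $8$. Being a normal
$2$-subgroup of the image of $G$, it lies in the image of $W$. Then the image of $u$ is a central
element of order $4$ of the quaternion group, which is absurd.

Hence $O_3(G)=1$. The element $u$ centralizes $O_2(G)\subset W$, so by (G3) it lies in the centre of
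$O_2(G)$, and so do its conjugates. Thus $K=\langle u_1,u_2\rangle$ is abelian and has at most three
involutions. But it contains the $\kappa\geq9$ conjugates of $z$.
\end{proof}

All five baskets are excluded. This proves Theorem \ref{thmpositive} and, together with Theorem
\ref{thmzero}, Theorem \ref{main}.

\end{document}
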